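\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\A{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\tr{\operatorname{tr}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
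\newcommand\GL{\operatorname{GL}}
\newcommand\defn[1]{\emph{#1}}

\begin{document}

\title{On Galois conjugates of Dunkl systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Dunkl system is a weighted hyperplane arrangement in a Hermitian space whose logarithmic connection, with multiples of orthogonal projections as residues, is flat.
Couwenberg, Heckman and Looijenga asked whether this connection always preserves a nonzero Hermitian form.
The answer is known to be negative in dimension two.
We show that it is positive for every irreducible Dunkl system with positive weights in dimension at least three.
The proof determines all Galois conjugates of the monodromy by means of a rigidity theorem.
It also shows that the arrangement is defined over a cyclotomic field, which can be read off from the parameters at which the monodromy is reducible.
Finally, we construct for every such arrangement an analogue of the equivariant map of degree $h+1$ of a Coxeter group.
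\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Background and main results}
\label{sec:intro}

Let $V=\CC^n$ carry a positive definite Hermitian inner product, and let $\A$ be a finite set of linear hyperplanes in $V$, with complement $V^\circ$.
For $H\in\A$, choose a unit normal vector $v_H$.
Put $\alpha_H=\langle\,\cdot\,,v_H\rangle$, and let $P_H=v_H\otimes\alpha_H$ be the orthogonal projection with kernel $H$.
The arrangement is \defn{irreducible} if there is no decomposition $V^*=U_1\oplus U_2$ into nonzero subspaces such that every $\alpha_H$ lies in $U_1$ or in $U_2$.

A \defn{flat} is an intersection of members of $\A$.
For a flat $X$ we write $\A_X=\{H\in\A : H\supseteq X\}$.
The letter $L$ always denotes a flat of codimension two.
It is \defn{simple} if $|\A_L|=2$, and \defn{multiple} otherwise.
A family of matrices $(A_H)_{H\in\A}$ is \defn{integrable} if
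\begin{equation}
\label{eq:integrable}
\Big[A_H,\sum_{H'\in\A_L}A_{H'}\Big]=0\qquad\text{for all $L$ and all $H\in\A_L$}.
\end{equation}
This says that the connection $d-\sum_H A_H\,d\alpha_H/\alpha_H$ on $V^\circ$ is flat.

The main result is stated in Section~\ref{ssec:hermitian}.
The rigidity theorem behind it is stated in Section~\ref{ssec:rigid}, and two further applications of the method in Sections~\ref{ssec:field} and~\ref{ssec:map}.

\subsection{Dunkl systems and flat Hermitian forms}
\label{ssec:hermitian}

The following notion is due to W.~Couwenberg, G.~Heckman and E.~Looijenga~\cite{CHL}.

\begin{definition}
A \defn{Dunkl system} with positive weights consists of $V$, $\A$ and real numbers $\kappa_H>0$ such that $(\kappa_HP_H)$ is integrable.
It defines flat connections
\[
\nabla^t=d-t\Omega,\qquad \Omega=\sum_{H\in\A}\kappa_HP_H\frac{d\alpha_H}{\alpha_H},\qquad t\in\CC,
\]
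on the tangent bundle of $V^\circ$.
We write $\rho_t\colon\pi\to\GL(V)$ for the monodromy of $\nabla^t$, where $\pi=\pi_1(V^\circ)$, and we put $\kappa_0=\frac1n\sum_H\kappa_H$.
\end{definition}

\begin{example}
The reflecting hyperplanes of a finite complex reflection group, with invariant weights, form a Dunkl system.
Other examples are the restrictions of these systems to flats, and the Lauricella systems~\cite[\S2]{CHL}.
The Dunkl systems defined over $\mathbb R$ are the Euclidean $\vee$-systems of A.~P.~Veselov~\cite{Ves}, which give the logarithmic solutions of the WDVV equations.
Their classification is open, already for $n=3$; see~\cite{SV,dBPV}.
For $n=2$, on the other hand, any three or more lines with equal weights form a Dunkl system for a suitable inner product.
\end{example}

The spherical, Euclidean and complex hyperbolic structures of~\cite{CHL}, and hence the ball quotients obtained there, are built from a flat Hermitian form for $\nabla^t$.
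The existence of this form is a hypothesis of the general theory.
It is verified in~\cite{CHL} for reflection arrangements and Lauricella systems, and the authors ask whether every Dunkl system with real exponents has a nonzero flat Hermitian form~\cite[p.~112]{CHL}.

M.~de Borbon and D.~Panov~\cite{dBP1} showed that most Dunkl connections with four lines in $\CC^2$ have none.
Products then give reducible counterexamples in higher dimension.
The same authors characterized the weights of Dunkl systems by the vanishing of a quadratic form~\cite{dBP2,dBP4}.
They also constructed flat K\"ahler cone metrics along such arrangements~\cite{dBP3}, extending work of Panov~\cite{Pan}.
This provides a unitary flat connection, but does not identify it with $\nabla^t$.
To our knowledge the question has remained open for irreducible systems with $n\geq3$.
We answer it for positive weights.

\begin{theorem}
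\label{thm:main}
Consider an irreducible Dunkl system with positive weights in dimension $n\geq3$.
For every real $t$, the connection $\nabla^t$ preserves a nonzero Hermitian form.
These forms can be chosen to depend analytically on $t$, and to equal the given inner product at $t=0$.
\end{theorem}

Since $t$ may be negative, the theorem covers all systems whose exponents have the same sign.
We do not treat exponents of mixed sign.
\emph{In the rest of the paper, the system is irreducible, has positive weights, and $n\geq3$.}

The method comes from the work of V.~Reiner, V.~Ripoll and C.~Stump on Coxeter elements~\cite{RRS}, which builds on~\cite{MM}.
They apply a field automorphism to the matrices of a reflection group, recognize the result as a copy of the same group, and follow the eigenvalue $e^{2i\pi/h}$ of a Coxeter element through this process.
We apply a field automorphism $\sigma$ to the Taylor expansion of $\rho_t$ in the variable $2i\pi t$.
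We show that the result is the monodromy on the \emph{same} space $V^\circ$ defined by the residues $\sigma(\kappa_HP_H)$; see Proposition~\ref{prop:galois}.
Theorem~\ref{thm:main} is the case where $\sigma$ is complex conjugation.
For Hecke algebras of reflection groups, the interplay between Galois actions and such connections goes back to E.~Opdam~\cite{Opd}.

\subsection{Rigidity}
\label{ssec:rigid}

In~\cite{RRS} the conjugate group is recognized through the Shephard--Todd classification.
No classification is available here, and the following theorem takes its place.

A \defn{first-order deformation} of $\A$ is a family of linear forms $\beta_H\in H^*$ with the following property: for each $L$ there is a linear map $C_L\colon L\to V/L$ such that $\beta_H|_L=\alpha_H\circ C_L$ for all $H\in\A_L$.
Thus the hyperplanes $\ker(\alpha_H+\varepsilon\beta_H)$ over $\CC[\varepsilon]/(\varepsilon^2)$ keep their incidences in codimension two.
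The deformation is \defn{trivial} if there is $B\in\End(V)$ with $\beta_H=\alpha_H\circ B|_H$ for all $H$.

\begin{theorem}
\label{thm:rigid}
\leavevmode
\begin{enumerate}[(i)]
\item Every first-order deformation of $\A$ is trivial.
\item The family $(\kappa_HP_H)$ is the only integrable family $(A_H)$ in $\End(V)$ with $\ker A_H=H$ and $\tr A_H=\kappa_H$ for all $H$.
\end{enumerate}
\end{theorem}

Deformations and projective rigidity of the known $\vee$-systems of rank three were studied by V.~Schreiber and Veselov~\cite{SV}.
We prove (i) for $n=3$ by a form of the Calabi--Vesentini vanishing argument~\cite{CV}.
A quadratic identity then gives (i) in all dimensions, as well as (ii).

\subsection{The field of definition}
\label{ssec:field}

Let $K$ be the field generated by the traces of all products of the $P_H$.
The $K$-algebra generated by the $P_H$ is central simple and contains an idempotent of rank one.
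Hence the $P_H$, and the hyperplanes, are defined over $K$ in a suitable basis.

Put $q=e^{2i\pi t}$ and $\chi_\gamma(t)=\tr\rho_t(\gamma)$ for $\gamma\in\pi$.
We call the weights \defn{periodic} if they are integers and every $\chi_\gamma$ is a Laurent polynomial in $q$.

\begin{theorem}
\label{thm:field}
If the weights are rational, then some positive integer multiple of them is periodic.
If they are periodic, then $h:=\kappa_0$ is an integer and $\chi_\gamma\in K[q,q^{-1}]$ for all $\gamma$.
In that case, put $\zeta=e^{2i\pi/h}$ and let $\sigma\in\Aut(\CC)$ satisfy $\sigma(\zeta)=\zeta^b$.
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\sigma$ fixes $K$ pointwise.
\item The families $(\sigma(P_H))$ and $(P_H)$ are simultaneously conjugate.
\item The representation $\rho_{b/h}$ is reducible.
\end{enumerate}
In particular, the residues $b\in(\ZZ/h\ZZ)^\times$ satisfying {\rm(iii)} form a subgroup $G$, and
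\[
K=\QQ(\zeta)^G,\qquad [K:\QQ]=\varphi(h)/|G|.
\]
\end{theorem}

The weights can always be replaced by rational ones without changing $\A$ (Lemma~\ref{lem:rational}).
This gives the following consequence.

\begin{corollary}
The arrangement $\A$ can be defined over a cyclotomic field.
\end{corollary}

\begin{remark}
For a well-generated reflection group, the field of definition is described by the same formula, with $G$ given by the exponents coprime to the Coxeter number; see G.~Malle~\cite[Theorem~7.1]{Mal} and~\cite[\S3]{RRS}.
As an illustration, take type $H_3$ with all weights equal to $2$.
Then $h=10$, and $\rho_t$ comes from the reflection representation of the Hecke algebra.
It is reducible at $t=1/10$, $5/10$ and $9/10$, so that $G=\{\pm1\}$ and $K=\QQ(\sqrt5)$.
\end{remark}

\subsection{Polynomial maps and multiderivations}
\label{ssec:map}

For integer weights, let $D(\A,\kappa)$ be the module of polynomial vector fields $\xi$ such that $\alpha_H^{\kappa_H}$ divides $\xi(\alpha_H)$ for all $H$.

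\begin{theorem}
\label{thm:map}
Assume that the weights are periodic.
There is a homogeneous polynomial map $F\colon V\to V$ of degree $h+1$ such that
\begin{enumerate}[(i)]
\item $\alpha_H^{\kappa_H+1}$ divides $\alpha_H\circ F$ for all $H$;
\item the Jacobian determinant of $F$ is a nonzero multiple of $\prod_H\alpha_H^{\kappa_H}$;
\item the partial derivatives of $F$ form a basis of $D(\A,\kappa)$;
\item $F^{-1}(0)=\{0\}$.
\end{enumerate}
\end{theorem}

Thus $D(\A,\kappa)$ is free with exponents $(h,\dots,h)$.
Moreover, $\A$ is the critical locus of an endomorphism of $\PP(V)$ that maps each of its hyperplanes to itself.
For Coxeter arrangements with weights $2$, the freeness is due to L.~Solomon and H.~Terao~\cite{ST}, and a basis of this form was given by M.~Yoshinaga~\cite{Yos}.
See~\cite{HMRS} for well-generated complex reflection groups.

\section{Dunkl systems and rigidity}
\label{sec:rigid}

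This section contains the proof of Theorem~\ref{thm:rigid}.
Sections~\ref{ssec:background} and~\ref{ssec:identity} collect the linear algebra.
Dimension three is treated in Section~\ref{ssec:three}, and the general case in Section~\ref{ssec:general}.

\subsection{Background on Dunkl systems}
\label{ssec:background}

Let $\pi_L$ be the orthogonal projection onto $L^\perp$, and put $\kappa_L=\frac12\sum_{H\in\A_L}\kappa_H$.
Call two hyperplanes \defn{adjacent} if their intersection is multiple.
The following facts are standard, see~\cite[\S2]{CHL}.

\begin{lemma}
\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item If $L$ is simple, its two normal vectors are orthogonal.
If $L$ is multiple, then $\sum_{H\in\A_L}\kappa_HP_H=\kappa_L\pi_L$, and the $P_H$ with $H\in\A_L$ generate $\End(L^\perp)$.
\item The adjacency graph is connected, the $P_H$ generate $\End(V)$, and $\sum_H\kappa_HP_H=\kappa_0$.
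\item For every subspace $0\neq U\subsetneq V^*$ we have $\sum_{\alpha_H\in U}\kappa_H<\kappa_0\dim U$.
In particular, $\kappa_H<\kappa_0$ and $\kappa_L<\kappa_0$.
\item Every multiple $L$ contains a flat $X$ of codimension three such that $\A_X$ is an irreducible Dunkl system on $X^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subspace stable under a set of the $P_H$ has a stable orthogonal complement, and each corresponding $v_H$ lies in one of the two.
The statements on generation therefore follow from Burnside's theorem.
By~\eqref{eq:integrable} and Schur's lemma, the sums in (i) and (ii) are scalar on $L^\perp$ and on $V$ respectively; the scalars are found by taking traces.
For simple $L$, the two projections commute, so the normals are orthogonal.
A disconnected adjacency graph would therefore split $\A$.

For (iii), identify $U$ with a subspace of $V$ and take the trace of $\sum\kappa_HP_H$ compressed to $U$.
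Equality would force every $v_H\notin U$ to be orthogonal to $U$.
For (iv), choose adjacent hyperplanes $H\in\A_L$ and $H'\notin\A_L$, and put $X=L\cap H'$.
In a decomposition of $\A_X$, all hyperplanes through a multiple flat belong to the same summand.
This applies to $L$ and to $H\cap H'$, so $\A_X$ is irreducible.
\end{proof}

The next lemma and its proof are taken from de Borbon and Panov~\cite{dBP4}.

\begin{lemma}
\label{lem:rational}
The arrangement $\A$ is a Dunkl system for some inner product and some positive rational weights.
\end{lemma}

\begin{proof}
The inequalities in Lemma~\ref{lem:basic}(iii) also hold for all weights $a$ close to $\kappa$.
They express stability.
By the Kempf--Ness theorem~\cite{KN}, there is then an inner product for which $\sum a_HP_H$ is scalar.
Put $S_L=\sum_{H\in\A_L}a_HP_H$.
Expanding $\tr(\sum a_HP_H)^2$ shows that the rational quadratic form
\[
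Q(a)=\sum_Ha_H^2-\frac1n\Big(\sum_Ha_H\Big)^2+\sum_{L\text{ multiple}}\Big(\frac12\Big(\sum_{H\in\A_L}a_H\Big)^2-\sum_{H\in\A_L}a_H^2\Big)
\]
is equal to
\[
-\sum_{L=H\cap H'\text{ simple}}2a_Ha_{H'}\tr(P_HP_{H'})-\sum_{L\text{ multiple}}\Big(\tr S_L^2-\frac12(\tr S_L)^2\Big).
\]
Hence $Q(a)\leq0$, with equality exactly when $(a_HP_H)$ is integrable.
So $Q$ has a local maximum at $\kappa$, and $\kappa$ lies in the kernel of $Q$.
This kernel is a rational subspace, and we take a rational point of it close to $\kappa$.
\end{proof}

\subsection{A quadratic identity}
\label{ssec:identity}

We identify $H^*$ with the space of linear forms on $V$ that vanish at $v_H$.
For $L\subset H$, let $u_{H,L}$ be a unit vector spanning $H\cap L^\perp$.
Given an arbitrary family $\beta_H\in H^*$, put
\[
N=\sum_H\kappa_H\,v_H\otimes\beta_H\in\End(V),\qquad
N_L=\sum_{H\in\A_L}\kappa_H\,v_H\otimes\beta_H|_{L^\perp}\in\End(L^\perp).
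\]
We use Hilbert--Schmidt inner products.
Since $\langle N,B\rangle=\sum\kappa_H\langle\beta_H,\alpha_H\circ B\rangle$, we have $N=0$ if and only if $\beta$ is orthogonal to all trivial deformations for the inner product $\sum\kappa_H\langle\beta_H,\beta'_H\rangle$.

\begin{lemma}
\label{lem:identity}
One can write $|N|^2=\sum_Le_L-\sum_Ld_L$ with $e_L,d_L\geq0$, where $e_L=0$ if and only if $N_L=0$, and where all $d_L$ vanish if and only if $\beta$ is a first-order deformation.
\end{lemma}

\begin{proof}
Fix $H$, and group the other terms of $\sum\kappa_{H'}P_{H'}=\kappa_0$ according to $L=H\cap H'$.
Evaluating on $v_H$ and on $H$ gives
\begin{align}
\kappa_0&=\kappa_H+\sum_{L\subset H\text{ multiple}}(\kappa_L-\kappa_H),\label{eq:normal}\\
\kappa_0|\beta_H|^2&=\sum_{L\subset H\text{ multiple}}\kappa_L|\beta_H(u_{H,L})|^2+\sum_{H\cap H'\text{ simple}}\kappa_{H'}|\beta_H(v_{H'})|^2.\label{eq:tangent}
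\end{align}
Let $L$ be multiple.
The map $u\mapsto\big(\sqrt{\kappa_H/\kappa_L}\,\alpha_H(u)\big)_{H\in\A_L}$ is an isometric embedding of $L^\perp$, so its adjoint does not increase norms.
Therefore
\[
d_L:=\kappa_L\sum_{H\in\A_L}\kappa_H\big|\beta_H|_L\big|^2-\Big|\sum_{H\in\A_L}\kappa_H\,v_H\otimes\beta_H|_L\Big|^2\geq0.
\]
Equality holds exactly when a map $C_L$ exists.
For simple $L$ such a map always exists, and we put $d_L=0$.

Nonadjacent hyperplanes have orthogonal normals, so
\begin{align*}
|N|^2&=\sum_H\kappa_H^2|\beta_H|^2+\sum_{L\text{ multiple}}\Big(\Big|\sum_{H\in\A_L}\kappa_H\,v_H\otimes\beta_H\Big|^2-\sum_{H\in\A_L}\kappa_H^2|\beta_H|^2\Big)\\
&=\sum_{L\text{ multiple}}\big(|N_L|^2-d_L\big)+\sum_H\kappa_H\Big(\kappa_H|\beta_H|^2+\sum_{L\subset H\text{ multiple}}\big(\kappa_L\big|\beta_H|_L\big|^2-\kappa_H|\beta_H|^2\big)\Big).
\end{align*}
We have $\big|\beta_H|_L\big|^2=|\beta_H|^2-|\beta_H(u_{H,L})|^2$.
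By~\eqref{eq:normal} and~\eqref{eq:tangent}, the last bracket is then the second sum in~\eqref{eq:tangent}.
We may therefore take $e_L=|N_L|^2$ for multiple $L$, and
\[
e_L=\kappa_H\kappa_{H'}\big(|\beta_H(v_{H'})|^2+|\beta_{H'}(v_H)|^2\big)
\]
for simple $L=H\cap H'$.
\end{proof}

\subsection{Rigidity in dimension three}
\label{ssec:three}

We use two results of Hodge theory on a smooth projective surface $Y$.
Let $\cE=\cL\oplus\cQ$ be a sum of two vector bundles, with a Higgs field $\theta\colon\cL\to\cQ\otimes\Omega^1_Y$ extended by zero on $\cQ$.
Grade $\End\cE$ by
\[
\cE^{1}=\Hom(\cQ,\cL),\qquad \cE^0=\End\cL\oplus\End\cQ,\qquad \cE^{-1}=\Hom(\cL,\cQ).
\]

\begin{theorem}[Simpson~\cite{Sim1,Sim2}; Deligne, see~\cite{Zuc}]
\label{thm:hodge}
Suppose that $(\cE,\theta)$ is polystable for some ample class, and that $c_1(\cE)=0$ in rational cohomology.
Then $\operatorname{ch}_2(\cE)\leq0$.
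If equality holds, then $(\cE,\theta)$ is the graded bundle of a polarized complex variation of Hodge structure $\mathbb W$.
In that case $H^1(Y,\End\mathbb W)$ has a real Hodge structure of weight one, whose $(p,1-p)$-part is the first hypercohomology group of
\[
\cE^p\xrightarrow{[\theta,\cdot]}\cE^{p-1}\otimes\Omega_Y^1\xrightarrow{[\theta,\cdot]}\cE^{p-2}\otimes\Omega_Y^2 .
\]
\end{theorem}

Parabolic versions of the tangent bundle that appears below were used for these arrangements in~\cite{Pan,dBP2}.

\begin{proposition}
\label{prop:three}
Theorem~\ref{thm:rigid}{\rm(i)} holds for $n=3$.
\end{proposition}

\begin{proof}
Let $p\colon X\to\PP^2=\PP(V)$ be the blow-up of the multiple points.
Let $D$ be the union of the exceptional curves and the strict transforms of the lines; it has normal crossings.
We prove that
\begin{equation}
\label{eq:vanishing}
H^1\big(X,T_X(-\log D)\big)=0 .
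\end{equation}
This suffices.
Indeed, a first-order deformation of $\A$ gives one of $(X,D)$, which is trivial by~\eqref{eq:vanishing}.
Since $H^1(X,\mathcal O_X)=0$, the trivialization preserves the pull-back of $\mathcal O(1)$, and so it is induced by a linear map.

\smallskip\noindent\emph{Step 1: a flat bundle on a cover.}
By Lemma~\ref{lem:rational} we may assume that the weights are rational.
Put $a_H=t\kappa_H$, $a_L=t\kappa_L$ and $a_0=t\kappa_0$, with $t$ rational and slightly larger than $1/\kappa_0$.
By Lemma~\ref{lem:basic}(iii) we can arrange that
\[
0<a_H<1,\qquad 0<a_L<1,\qquad 1<a_0<1+\min_Ha_H<2 .
\]
Since $\sum a_H(P_H-\frac13)=0$, the flat connection
\[
\nabla=d-\sum_Ha_H\Big(P_H-\frac13\Big)\frac{d\alpha_H}{\alpha_H}
\]
is defined on the trivial bundle with fibre $V$ over $X$, with logarithmic poles along $D$.
Its residues are semisimple with rational eigenvalues, and these differ by $0$, $\pm a_H$ or $\pm a_L$.
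Hence the local monodromies have finite order.

By Kawamata's covering lemma~\cite[Theorem~1-1-1]{KMM}, there is a finite Galois cover $f\colon Y\to X$, with $Y$ smooth and projective, whose ramification indices along $D$ are divisible by any prescribed integer.
Let $\Gamma$ be its group.
We choose the cover so that $f^*\nabla$ extends to a flat bundle $\cV$ on all of $Y$.

Let $\cL\subset\cV$ be the saturated subsheaf extending the tautological line bundle.
Let $\cQ$ be the double dual of $\cV/\cL$, and put $\cT=\Hom(\cL,\cQ)$.
Away from $D$, the bundle $\cT$ is the pull-back of $T_X$.
The second fundamental form of $\cL$ is a map $\theta\colon\cL\to\cQ\otimes\Omega_Y^1$.
For $x\in V^\circ$ we have $\nabla_ux\equiv(1-a_0)u$ modulo $x$.
As $a_0\neq1$, the induced map $T_Y\to\cT$ is generically an isomorphism.

\smallskip\noindent\emph{Step 2: the bundle $\cT$ along $D$.}
Take local coordinates $(z,w)$ at a general point of a component $\{z=0\}$ of $D$.
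Let $E$ be a local generator of the tautological bundle on $X$.
The residue is nonresonant, so the connection is locally isomorphic to its polar part.

On the strict transform of $H$, with $a=a_H$, this gives a flat frame
\[
z^{-a/3}(z^ae_1,\ e_2,\ e_3).
\]
Here $(e_i)$ is a holomorphic frame such that, on $z=0$, the vector $e_1$ spans $H^\perp$ and $e_2,e_3$ span $H$.
The $e_1$-coordinate of $E$ is divisible by $z$, and $a<1$.
Hence $\cL$ is generated by $z^{-a/3}E$, and $\cT$ by $z^a\partial_z$ and $\partial_w$.

On the exceptional curve over $L$, with $a=a_L$, there is likewise a flat frame $z^{-2a/3}(z^ae_1,z^ae_2,e_3)$, where $e_3$ spans $L$ on $z=0$.
Hence $\cT$ is generated by $z^a\,p^*T_{\PP^2}$, whereas $T_X(-\log D)=z\,p^*T_{\PP^2}$ there.

In both cases $0<a<1$, so the invariant sections of $\cT$ are the logarithmic vector fields.
Both sides of the following equality are reflexive and they agree in codimension one, so
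\begin{equation}
\label{eq:invariants}
(f_*\cT)^\Gamma=T_X(-\log D).
\end{equation}

\smallskip\noindent\emph{Step 3: stability.}
Measure degrees against the pull-back $\ell$ of a line of $\PP^2$, and divide them by $|\Gamma|$.
By Step~2, $\deg\cL=-1+\frac13\sum a_H=a_0-1$.
Since $\cV$ is flat, $\deg\cQ=1-a_0<0$.

A proper saturated subsheaf of $\cE=\cL\oplus\cQ$ that is stable under $\theta$ lies in $\cQ$, because $T_Y\to\cT$ is generically onto.
Let $\cF\subset\cQ$ be saturated, $\Gamma$-invariant and of rank one.
It defines a foliation of $\PP^2$, given by a homogeneous vector field $\xi$ on $V$ of some degree $b\geq0$, with tangent sheaf $\mathcal O(1-b)$.
Let $\mathcal B\subseteq\A$ be the set of lines not tangent to $\xi$.
Step~2 gives
\[
\deg\cF=\deg\cL+1-b-\sum_{H\in\mathcal B}a_H=a_0-b-\sum_{H\in\mathcal B}a_H .
\]
This is negative in all cases.
\begin{itemize}
\item If $b\geq2$, use $a_0<2$.
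\item If $b=1$, then $\xi$ is a nonscalar linear map. By irreducibility, not every $\alpha_H$ is an eigenvector of its transpose. So $\mathcal B\neq\emptyset$, and we use $a_0<1+\min a_H$.
\item If $b=0$, the lines tangent to $\xi$ pass through one point. Their total weight is less than $2a_0$ by Lemma~\ref{lem:basic}(iii), so $\sum_{\mathcal B}a_H>a_0$.
\end{itemize}

These degrees lie in a discrete set, and the degrees of subsheaves of $\cE$ for a fixed invariant ample class $\ell'$ are bounded above.
So they remain negative for the ample class $\ell+\varepsilon\ell'$ when $\varepsilon>0$ is small.
The maximal destabilizing subsheaf and the socle of $(\cE,\theta)$ are $\Gamma$-invariant.
Therefore $(\cE,\theta)$ is polystable.

\smallskip\noindent\emph{Step 4: vanishing.}
The rational Chern classes of $\cV$ vanish.
Thus $c_1(\cE)=0$, and $\operatorname{ch}_2(\cE)$ is the colength of $\cV/\cL$ in $\cQ$, which is nonnegative.
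So Theorem~\ref{thm:hodge} applies.
The $(-1,2)$-part of $H^1(Y,\End\mathbb W)$ is $H^1(Y,\cT)$.
Its complex conjugate, the $(2,-1)$-part, is the kernel of
\[
[\theta,\cdot]\colon H^0(\cT^*\otimes\Omega_Y^1)\to H^0(\cE^0\otimes\Omega_Y^2).
\]
At a general point, identify $\cT$ with $T_Y$ by means of $\theta$.
An element of the kernel is then a bilinear form $\phi$, and the vanishing of the $\End\cQ$-component reads
\[
\phi(u_2,v)\,u_1-\phi(u_1,v)\,u_2=0\qquad\text{for all }u_1,u_2,v .
\]
Taking $u_1,u_2$ independent gives $\phi=0$.
Hence $H^1(Y,\cT)=0$, and~\eqref{eq:vanishing} follows from~\eqref{eq:invariants}.
\end{proof}

The last step needs two independent tangent vectors, and this is where the argument breaks down for $n=2$.

\subsection{Rigidity in arbitrary dimension}
\label{ssec:general}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(i)]
Let $\beta$ be a first-order deformation.
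After subtracting a trivial one, we have $N=0$.
Lemma~\ref{lem:identity} then gives $N_L=0$ for all $L$.
For simple $L=H\cap H'$ this means $\beta_H(v_{H'})=0$.

Let $L$ be multiple, and choose $X$ as in Lemma~\ref{lem:basic}(iv).
The restriction of $\beta$ to $X^\perp$ is a first-order deformation of $\A_X$, and it is trivial by Proposition~\ref{prop:three}.
So there is $B\in\End(L^\perp)$ with $\beta_H(u_{H,L})=\alpha_H(Bu_{H,L})$ for all $H\in\A_L$.
Then
\[
0=\langle N_L,B\rangle=\sum_{H\in\A_L}\kappa_H|\beta_H(u_{H,L})|^2 .
\]
Now~\eqref{eq:tangent} shows that $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(ii)]
Write $A_H=\kappa_H(v_H+\delta_H)\otimes\alpha_H$ with $\delta_H\in H$.
By~\eqref{eq:integrable}, the map induced by $\sum_{H\in\A_L}A_H$ on $V/L$ preserves each line $H/L$.
If $L$ is multiple, this map is therefore scalar, and its trace shows that the scalar is $\kappa_L$.
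If $L=H\cap H'$ is simple, then $A_H$ and $A_{H'}$ commute.
This forces $v_H+\delta_H\in H'$, and so $\delta_H\in L$.
In both cases,
\[
\sum_{H\in\A_L}\kappa_H\,\pi_L(\delta_H)\otimes\alpha_H=0 .
\]
Taking adjoints, the family $\beta_H=\langle\,\cdot\,,\delta_H\rangle$ satisfies $N_L=0$ for all $L$.
Lemma~\ref{lem:identity} becomes $|N|^2=-\sum d_L$.
Hence $\beta$ is a first-order deformation orthogonal to the trivial ones, and it vanishes by (i).
\end{proof}

We will use the theorem in the following form.

\begin{corollary}
\label{cor:formal}
Let $(R,\mathfrak m)$ be a complete Noetherian local $\CC$-algebra with residue field $\CC$.
Let $A_H\in\End(V\otimes R)$ be idempotents with $A_H\equiv P_H \pmod{\mathfrak m}$, such that $(\kappa_HA_H)$ is integrable.
Then there is a matrix $g\equiv1\pmod{\mathfrak m}$ with $A_H=gP_Hg^{-1}$ for all $H$.
\end{corollary}

\begin{proof}
By successive approximation, it suffices to treat $R=\CC[\varepsilon]/(\varepsilon^2)$.
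The reduction of $S=\sum_{H\in\A_L}\kappa_HA_H$ is zero on $L$ and invertible on $L^\perp$.
The decomposition $V=L\oplus L^\perp$ therefore lifts uniquely to an $S$-stable one, which is preserved by every $A_H$ with $H\in\A_L$.
On the lift of $L$, each of these is an idempotent with zero reduction, so it vanishes.

Thus the kernels of the $A_H$ form a first-order deformation of $\A$.
By Theorem~\ref{thm:rigid}(i), we may conjugate so that $\ker A_H=H\otimes R$.
Then $A_H=(v_H+\varepsilon\delta_H)\otimes\alpha_H$ with $\delta_H\in H$, and the proof of Theorem~\ref{thm:rigid}(ii) applies without change to give $\delta_H=0$.
\end{proof}

\section{Monodromy and Galois automorphisms}
\label{sec:galois}

We now determine the Galois conjugates of the monodromy, and deduce Theorem~\ref{thm:main}.

\subsection{Background on formal monodromy}

For each $H$, fix a meridian $\gamma_H\in\pi$ around $H$.
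For an integrable family $A=(A_H)$, let $\rho^A$ be the monodromy of $d-\frac1{2i\pi}\sum A_H\,d\alpha_H/\alpha_H$.
It is given by a series of iterated integrals in the $A_H$.

By the work of K.-T.~Chen and T.~Kohno~\cite{Chen,Koh}, this series defines an isomorphism from the completed group algebra of $\pi$ onto the algebra of noncommutative power series in symbols $A_H$ modulo the relations~\eqref{eq:integrable}.
It sends $\gamma_H$ to a conjugate of $\exp A_H$.
We need the following consequence.

\begin{theorem}
\label{thm:kohno}
Let $R$ be $\CC[[s]]$ or $\CC[[s]][\varepsilon]/(\varepsilon^2)$.
Every homomorphism $\pi\to\GL(V\otimes R)$ congruent to $1$ modulo $s$ is equal to $\rho^A$ for a unique integrable family $A$ with entries in $sR$.
Moreover, $\rho^A(\gamma_H)$ is conjugate to $\exp A_H$ by a matrix congruent to $1$ modulo $s$.
\end{theorem}

Put $s=2i\pi t$.
The Taylor expansion of $\rho_t$ at $t=0$ is $\rho:=\rho^{s\kappa P}$, where $\kappa P$ denotes the family $(\kappa_HP_H)$.
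We have $\rho(\gamma_H)\equiv1+s\kappa_HP_H\pmod{s^2}$.
By Lemma~\ref{lem:basic}(ii), the representation $\rho$ is therefore absolutely irreducible over $\CC((s))$.

\subsection{Galois conjugates of the monodromy}

Fix an orthonormal basis of $V$.
An automorphism $\sigma$ of $\CC$ acts on matrix entries, and on power series in $s$ through their coefficients.
The relations~\eqref{eq:integrable} have integer coefficients, so $\sigma(\kappa P)$ is again integrable.
It thus defines a flat connection on the \emph{same} space $V^\circ$.

\begin{proposition}
\label{prop:galois}
For every $\sigma\in\Aut(\CC)$, the representations $\sigma(\rho)$ and $\rho^{s\sigma(\kappa P)}$ are conjugate by a matrix congruent to $1$ modulo $s$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:kohno}, $\sigma(\rho)=\rho^A$ for an integrable family $A$.
The exponential series has rational coefficients.
Hence $\exp A_H$ is conjugate to $\exp\big(s\,\sigma(\kappa_HP_H)\big)$, by a matrix congruent to $1$ modulo $s$.
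Taking logarithms gives $A_H=s\,\sigma(\kappa_H)A'_H$, where $A'_H$ is an idempotent congruent to $\sigma(P_H)$.

The idempotents $\sigma^{-1}(A'_H)$ satisfy the hypotheses of Corollary~\ref{cor:formal}.
So the $A'_H$ are simultaneously conjugate to the $\sigma(P_H)$, by a matrix congruent to $1$ modulo $s$.
The same matrix conjugates the monodromies.
\end{proof}

\subsection{Flat Hermitian forms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A flat Hermitian form is the same as a $\rho_t$-invariant Hermitian form on the fibre at the base point.
For an entire matrix function $M(t)$, put $M^\dagger(t)=\overline{M(\bar t)}^{\,T}$.
Consider the linear equations
\begin{equation}
\label{eq:form}
\rho_t(\gamma)^\dagger\,M(t)\,\rho_t(\gamma)=M(t)\qquad(\gamma\in\pi).
\end{equation}
Their coefficients are entire functions of $t$.

Apply Proposition~\ref{prop:galois} to complex conjugation, which sends $\kappa_HP_H$ to $\kappa_HP_H^T$.
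The Taylor expansion of $\overline{\rho_{\bar t}}$ is obtained from $\rho$ by conjugating the coefficients and replacing $s$ by $-s$.
It is therefore conjugate to $\rho^{-s\kappa P^T}$.
This is the monodromy of the dual connection, that is, the inverse transpose of $\rho$.
Hence~\eqref{eq:form} has a formal solution with constant term $1$.

By absolute irreducibility, the solutions over $\CC((s))$ form a line.
The rank of a linear system does not change under field extension, so the meromorphic solutions on $\CC$ also form a line.
Choose an entire solution $M$ whose entries have no common zero.
Then $M(0)$ is a nonzero scalar matrix.

The function $M^\dagger$ is a solution with the same property, so $M^\dagger=e^gM$ for an entire function $g$.
Applying $\dagger$ again shows that $g+g^\dagger$ is a constant in $2i\pi\ZZ$.
It is real on the real axis, so it is zero.
Thus $e^{g/2}M$ is fixed by $\dagger$.
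For real $t$ it is a nonzero invariant Hermitian form, and a real constant factor makes it the identity at $t=0$.
\end{proof}

\section{Periodicity and the field of definition}
\label{sec:field}

Theorem~\ref{thm:field} is proved in this section.
Periodicity makes the action of $\Aut(\CC)$ meaningful at roots of unity, and we then follow the root $\zeta$ under this action.

\subsection{Periodicity}

\begin{proposition}
\label{prop:periodic}
If the weights are rational, then some positive integer multiple of them is periodic.
\end{proposition}

\begin{proof}
We may assume that the weights are integers.
View $q=e^s$ and the $\chi_\gamma$ as elements of $\CC((s))$.
We first show that each $\chi_\gamma$ is algebraic over $\CC(q)$.
It suffices to prove that $\partial\chi_\gamma=0$ for every derivation $\partial$ of the abstract field $\CC((s))$ that vanishes on $\CC(q)$.

The map $\rho'=\rho+\varepsilon\,\partial\rho$ is a representation.
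Since $\pi$ is finitely generated, we may multiply $\partial$ by a power of $s$ so that $\rho'$ is defined over $R=\CC[[s]][\varepsilon]/(\varepsilon^2)$ and is congruent to $1$ modulo $s$.
As $\partial q=0$, the relation $(\rho(\gamma_H)-1)(\rho(\gamma_H)-q^{\kappa_H})=0$ also holds for $\rho'$.
So
\[
\frac{\rho'(\gamma_H)-1}{q^{\kappa_H}-1}
\]
is an idempotent over $R$ that reduces to $P_H$.
By Theorem~\ref{thm:kohno}, $\rho'$ is the monodromy of an integrable family $(s\kappa_HA_H)$, where the $A_H$ are idempotents reducing to the $P_H$.
By Corollary~\ref{cor:formal}, $\rho'$ is conjugate to $\rho$.
Taking traces gives $\partial\chi_\gamma=0$.

The translates $\chi_\gamma(t+j)$, for $j\in\ZZ$, are roots of one polynomial over $\CC(q)$.
Hence the entire function $\chi_\gamma$ has a positive integer period.
The algebra generated by the $\chi_\gamma$ is generated by finitely many of them~\cite{Pro}, so there is a common period $m$.
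As a function of $e^{2i\pi t/m}$, each $\chi_\gamma$ is algebraic and holomorphic on $\CC^\times$, and is thus a Laurent polynomial.
Therefore $m\kappa$ is periodic.
\end{proof}

From now on the weights are periodic.
The loop $\phi\mapsto e^{i\phi}x$ has monodromy $q^{\kappa_0}$, so $h=\kappa_0$ is an integer.

For $\sigma\in\Aut(\CC)$, let $\rho^\sigma_t$ be the monodromy defined by the residues $t\kappa_H\sigma(P_H)$, and let $\chi^\sigma_\gamma$ be its character.
The series $q=e^s$ has rational coefficients, so Proposition~\ref{prop:galois} gives
\begin{equation}
\label{eq:characters}
\chi_\gamma^\sigma=\sigma(\chi_\gamma)\qquad\text{in }\CC[q,q^{-1}].
\end{equation}

\subsection{The parameter $1/h$}

At $t=1/h$, the Euler vector field is flat, so $\rho_{1/h}$ is reducible.
This property singles out $(P_H)$ among its Galois conjugates.

\begin{lemma}
\label{lem:euler}
The representation $\rho^\sigma_{1/h}$ is reducible if and only if the families $(\sigma(P_H))$ and $(P_H)$ are simultaneously conjugate.
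\end{lemma}

\begin{proof}
The ``if'' part has just been observed.
For the converse, put $P'_H=\sigma(P_H)$, $a_H=\kappa_H/h$ and $a_L=\kappa_L/h$.
These numbers lie in $(0,1)$.
Each meridian acts as a reflection with eigenvalue $e^{2i\pi a_H}\neq1$; we call the corresponding eigenline its root line.

Let $L$ be multiple.
The eigenvalues $0$ and $a_L$ of $\sum_{\A_L}a_HP'_H$ are nonresonant.
So near a general point of $L$, the connection is isomorphic to the one obtained by deleting the hyperplanes not in $\A_L$.
The latter is the sum of a trivial connection and a connection of rank two, and the summand of rank two contains the local root lines.

This summand has irreducible monodromy.
Indeed, an invariant line would be spanned by a flat section $w\prod_{H\in I}\alpha_H^{a_H}$, with $I\subseteq\A_L$ and $w$ polynomial.
Flat sections are homogeneous of degree $a_L<1$, so $w$ would be constant.
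It would then be a common eigenvector of the $P'_H$, $H\in\A_L$, in that summand, contrary to Lemma~\ref{lem:basic}(i).

Now let $S$ be a proper nonzero invariant subspace.
By the preceding paragraphs and the connectedness of the adjacency graph, $S$ contains all root lines or none.
In the first case, $\pi$ acts trivially on the quotient, so there is a nonzero single-valued flat covector field.
It is holomorphic along each $H$, because its possible exponents are $0$ and $-a_H$.
It is also homogeneous of degree $-1$, which is impossible.

So $S$ contains no root line, and $\pi$ acts trivially on $S$.
This gives a nonzero flat vector field that is holomorphic on $V$ and homogeneous of degree one, that is, a linear map $B$.
The residue along $H$ shows that $P'_HB(H)=0$.
In other words,
\[
\sigma(\alpha_H)\circ B=c_H\alpha_H\qquad\text{for some }c_H\in\CC .
\]

Suppose that $c_H=0$, and that $L\subset H$ is multiple.
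The transpose of $B$ has rank at most one on the plane spanned by the $\sigma(\alpha_{H'})$, $H'\in\A_L$.
So at most one of these $c_{H'}$ is nonzero.
Then at least two of them vanish, and hence all do.
By connectedness we would get $B=0$.
Thus no $c_H$ vanishes, and $B$ is invertible.
The family $(\kappa_HB^{-1}P'_HB)$ is integrable, with kernels $H$ and traces $\kappa_H$.
By Theorem~\ref{thm:rigid}(ii), it equals $(\kappa_HP_H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
The first assertion is Proposition~\ref{prop:periodic}.
Two irreducible families of matrices are conjugate if and only if corresponding products have the same traces.
This proves (i)$\Leftrightarrow$(ii).
Together with~\eqref{eq:characters}, it shows that the coefficients of $\chi_\gamma$ are fixed by $\Aut(\CC/K)$, so they lie in $K$.

Let $\sigma(\zeta)=\zeta^b$.
By~\eqref{eq:characters}, the character of $\rho^{\sigma^{-1}}_{1/h}$ is the image under $\sigma^{-1}$ of the character of $\rho_{b/h}$.
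Reducibility depends only on the character, and it is preserved by field automorphisms.
By Lemma~\ref{lem:euler}, statement (iii) is therefore equivalent to (i) for $\sigma^{-1}$, hence to (i) for $\sigma$.

So $\Aut(\CC/K)$ is the preimage of $G$ under the restriction map $\Aut(\CC)\to(\ZZ/h\ZZ)^\times$.
It follows that $G$ is a subgroup and that $K=\QQ(\zeta)^G$.
\end{proof}

\section{Periodic weights and polynomial maps}
\label{sec:map}

It remains to prove Theorem~\ref{thm:map}.
We work with covector fields $\omega$ that are flat for $\nabla^{-1}$, that is, with solutions of $\partial_u\omega=\omega\circ\Omega(u)$.
They are homogeneous of degree $h$, and their exponents along $H$ are $0$ and $\kappa_H$.

Periodicity shows that their monodromy is unipotent.
The point is to show that it is trivial.

\begin{proposition}
\label{prop:trivial}
There is a linear isomorphism $\lambda\mapsto\omega_\lambda$ from $V^*$ onto the space of flat covector fields of $\nabla^{-1}$, such that every $\omega_\lambda$ is polynomial and $\omega_{\alpha_H}$ is divisible by $\alpha_H^{\kappa_H}$.
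\end{proposition}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be the representations of $\pi$ over $\CC[[s]]$ obtained by expanding the monodromy on flat covectors at $t=0$ and at $t=-1$, with $s=2i\pi t$ and $s=2i\pi(t+1)$ respectively.
They have the same character, and $\Lambda$ is absolutely irreducible over $\CC((s))$.
So we may regard them as two lattices in the same representation.
The group $\pi$ acts trivially on $\Lambda/s\Lambda=V^*$, while $\Lambda'/s\Lambda'$ is the space of local flat covector fields of $\nabla^{-1}$.

Consider the eigenline of $\gamma_H$ with eigenvalue different from $1$.
A generator $r_H$ of its intersection with $\Lambda$ reduces to a nonzero multiple of $\alpha_H$.
For $t$ near $-1$, this eigenline is spanned by the solution that behaves like $\alpha_H^{-t\kappa_H}d\alpha_H$ along $H$.
This solution has the largest exponent, so it depends holomorphically on $t$ at $t=-1$.
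Hence a generator of the intersection of the eigenline with $\Lambda'$ reduces to a nonzero solution that vanishes to order $\kappa_H$ along $H$.

Let $j$ be the least integer with $s^j\Lambda\subseteq\Lambda'$, and let $\cU$ be the image of $s^j\Lambda$ in $\Lambda'/s\Lambda'$.
Multiplication by $s^j$ identifies $\cU$ with $V^*/U$ for a proper subspace $U$.
In particular, $\pi$ acts trivially on $\cU$.
The elements of $\cU$ are thus single-valued with nonnegative exponents, so they are polynomial of degree $h$.

If $\alpha_H\notin U$, then $s^jr_H$ is primitive in $\Lambda'$.
So the image of $\alpha_H$ in $\cU$ is nonzero and divisible by $\alpha_H^{\kappa_H}$.
The wedge product of a basis of $\cU$ is then a nonzero polynomial form of degree $h\dim\cU$ that is divisible by $\prod_{\alpha_H\notin U}\alpha_H^{\kappa_H}$.
Therefore
\[
\sum_{\alpha_H\notin U}\kappa_H\leq h\,(n-\dim U).
\]
Since $\sum_H\kappa_H=nh$, Lemma~\ref{lem:basic}(iii) forces $U=0$.
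Thus $\cU$ is the whole space of flat covector fields, and $V^*\to\cU$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Since $\Omega(u)v=\Omega(v)u$, flat covector fields are closed.
So there is a homogeneous polynomial map $F$ of degree $h+1$ with $d(\lambda\circ F)=\omega_\lambda$ for all $\lambda\in V^*$.
Statement (i) follows from Proposition~\ref{prop:trivial}.
The Jacobian determinant is nonzero and has logarithmic derivative $\tr\Omega=\sum\kappa_H\,d\alpha_H/\alpha_H$, which gives (ii).

By (i), the partial derivatives of $F$ lie in $D(\A,\kappa)$.
The Saito--Ziegler criterion~\cite{Zie} says that $n$ elements of this module form a basis if their determinant is a nonzero constant multiple of $\prod\alpha_H^{\kappa_H}$.
This proves (iii).

For (iv), let $x\neq0$, and let $X$ be the intersection of the hyperplanes containing $x$, with $X=V$ if there are none.
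For $u\in X$, the vector field $u\prod_{H\not\ni x}\alpha_H^{\kappa_H}$ lies in $D(\A,\kappa)$.
By (iii), the image of $dF_x$ therefore contains $X$.
Taking residues in the equation for $\omega_\lambda$ shows that $dF_x(v_H)=0$ whenever $x\in H$.
Hence $\ker dF_x=X^\perp$.
As $x\in X$, we conclude that $(h+1)F(x)=dF_x(x)\neq0$.
\end{proof}

\begin{thebibliography}{HMRS19}

\bibitem[CV60]{CV} E.~Calabi and E.~Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. \textbf{71} (1960), 472--507.

\bibitem[Che77]{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[CHL05]{CHL} W.~Couwenberg, G.~Heckman and E.~Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES \textbf{101} (2005), 69--161.

\bibitem[dBP22]{dBP1} M.~de Borbon and D.~Panov, \emph{Dunkl connections on $\CC^2$ and spherical metrics}, arXiv:2209.05958.

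\bibitem[dBP24]{dBP2} M.~de Borbon and D.~Panov, \emph{A Miyaoka--Yau inequality for hyperplane arrangements in $\mathbb{CP}^n$}, arXiv:2411.09573.

\bibitem[dBP25]{dBP3} M.~de Borbon and D.~Panov, \emph{Polyhedral K\"ahler metrics on $\mathbb{CP}^n$}, preprint, 2025.

\bibitem[dBP26]{dBP4} M.~de Borbon and D.~Panov, \emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, arXiv:2601.15430.

\bibitem[dBPV26]{dBPV} M.~de Borbon, D.~Panov and A.~P.~Veselov, \emph{Euclidean $\vee$-systems and real PK arrangements}, arXiv:2607.04859.

\bibitem[HMRS19]{HMRS} T.~Hoge, T.~Mano, G.~R\"ohrle and C.~Stump, \emph{Freeness of multi-reflection arrangements via primitive vector fields}, Adv. Math. \textbf{350} (2019), 63--96.

\bibitem[KMM87]{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

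\bibitem[KN79]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem[Koh83]{Koh} T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. \textbf{92} (1983), 21--37.

\bibitem[Mal99]{Mal} G.~Malle, \emph{On the rationality and fake degrees of characters of cyclotomic algebras}, J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 647--677.

\bibitem[MM10]{MM} I.~Marin and J.~Michel, \emph{Automorphisms of complex reflection groups}, Represent. Theory \textbf{14} (2010), 747--788.

\bibitem[Opd95]{Opd} E.~M.~Opdam, \emph{A remark on the irreducible characters and fake degrees of finite real reflection groups}, Invent. Math. \textbf{120} (1995), 447--454.

\bibitem[Pan09]{Pan} D.~Panov, \emph{Polyhedral K\"ahler manifolds}, Geom. Topol. \textbf{13} (2009), 2205--2252.

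\bibitem[Pro76]{Pro} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[RRS17]{RRS} V.~Reiner, V.~Ripoll and C.~Stump, \emph{On non-conjugate Coxeter elements in well-generated reflection groups}, Math. Z. \textbf{285} (2017), 1041--1062.

\bibitem[SV14]{SV} V.~Schreiber and A.~P.~Veselov, \emph{On deformation and classification of $\vee$-systems}, J. Nonlinear Math. Phys. \textbf{21} (2014), 543--583.

\bibitem[Sim88]{Sim1} C.~T.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem[Sim92]{Sim2} C.~T.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem[ST98]{ST} L.~Solomon and H.~Terao, \emph{The double Coxeter arrangement}, Comment. Math. Helv. \textbf{73} (1998), 237--258.

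\bibitem[Ves99]{Ves} A.~P.~Veselov, \emph{Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A \textbf{261} (1999), 297--302.

\bibitem[Yos02]{Yos} M.~Yoshinaga, \emph{The primitive derivation and freeness of multi-Coxeter arrangements}, Proc. Japan Acad. Ser. A \textbf{78} (2002), 116--119.

\bibitem[Zie89]{Zie} G.~M.~Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, Contemp. Math. \textbf{90} (1989), 345--359.

\bibitem[Zuc79]{Zuc} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}

\end{document}
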